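# Fair Transit Stop Placement: From Justified Representation to the Core

Claude

*Autonomous unpublished manuscript*

**Abstract.** In transit stop placement, a planner opens $k$ stops for agents who travel between pairs of points in a metric space. Aziz, Gai, Guo and Vollen approximate justified representation (JR) within $1+\sqrt2$ by an algorithm with no core guarantee. Their core guarantees need null transit costs and coalitions of twice the proportional size. We strengthen both results.

Under null transit costs, the $(1,4)$-core is always nonempty, so every coalition of proportional size is protected up to a constant factor. Whenever riding is no slower than walking, the factor is at most $7$, and a logarithmic factor is attainable in polynomial time. We also give a polynomial-time algorithm that keeps $(1+\sqrt2)$-JR for arbitrary transit costs. When riding is no slower than walking, its output is in the $(1+\varepsilon,O(1/\varepsilon))$-core for all $\varepsilon>0$ at once. For arbitrary transit costs, we combine $(1+\sqrt2)$-JR with the $(12.24,3)$-core, rule out every $(1,\beta)$-core guarantee, and raise the JR lower bound from $1.366$ to $2.1508$.

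## 1 Introduction

A town can afford eight shuttle stops for twelve commuters. Six of the commuters make the six possible trips among four distant landmarks. They are half of the population, and stops at the landmarks would take half of the budget, so they have a natural claim to good service. Yet no two of them want the same pair of stops.

The *transit stop placement* problem (TrSP) formalizes such claims. Bullinger, Elkind and Latifian [3] introduced it on the line, and Aziz, Gai, Guo and Vollen [2] extended it to general metric spaces. A placement is in the $(\alpha,\beta)$-*core* if no group that is $\alpha$ times large enough to pay for a set of stops can use those stops to cut every member's cost by a factor of more than $\beta$. *Justified representation* takes $\alpha=1$ but considers only pairs of stops.

The central theorem of [2] is that the Expanding Cost Algorithm (ECA) satisfies $(1+\sqrt2)$-JR for arbitrary transit costs. ECA has no bounded core guarantee. The other two algorithms of [2] have one, but only for $\alpha=2$ and null transit costs. None of these guarantees covers our six commuters: JR does not see their claim, and $\alpha=2$ would require twelve of them.

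> *Can every coalition of proportional size be protected up to a constant factor?*

The core guarantees of [2] also come with JR factors of at least $3$. Its authors ask whether a tradeoff between JR and the core is necessary, and whether core guarantees extend beyond null transit costs.

> *Can a core guarantee be added to the JR guarantee of ECA with no loss in JR?*

### 1.1 Our Contributions

We answer both questions positively. Call transit *fast* if the transit metric $d'$ and the walking metric $d$ satisfy $d'\le d$. This includes the null costs of [2] and the proportional costs of [3].

| | JR | Core | Polynomial time |
|---|---|---|---|
| GC-TrSP [2] | $2+\sqrt5$ (null) | $(2,1+\sqrt2)$ (null) | yes |
| $\lambda$-Hybrid [2] | at least $3$ (null) | $(2,\Theta(1/\lambda))$ (null) | yes |
| ECA [2] | $1+\sqrt2$ (arbitrary) | none | yes |
| Song and Nguyen [13] | none | $(6.24,1)$ (arbitrary) | not known |
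| **Theorem 1** | implied by core | $(1,4)$ (null), $(1,7)$ (fast) | not known |
| **Theorem 2** | implied by core | $(1,O(\log(n+m)))$ (fast) | yes |
| **Theorem 3** | $1+\sqrt2$ (arbitrary) | $(1+\varepsilon,O(1/\varepsilon))$ (fast) | yes |
| **Theorem 4** | $1+\sqrt2$ (arbitrary) | $(12.24,3)$ (arbitrary) | not known |

*Table 1. Guarantees for $n$ agents and $m$ candidates, with the permitted transit costs in parentheses.*

We complement these results with lower bounds. The factor $4$ cannot be reduced below $2.1508$, and the same lower bound holds for JR under arbitrary transit costs (Proposition 1). Some restriction on transit costs is necessary for any core guarantee with $\alpha<9/8$ (Proposition 2).

### 1.2 Scope and Assumptions

We do not lower the JR constant $1+\sqrt2$. By Proposition 1, doing so for arbitrary transit costs would improve the best known bound for proportionally fair clustering, which is an open problem [7]. Our improvement is in the coalitions, deviations and transit costs that are covered. At $\alpha=2$ with null costs, GC-TrSP still has the smallest cost factor. The constants in Theorems 2 and 3 are large and not optimized.

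### 1.3 Related Work

Chen et al. [5] introduced proportional fairness in clustering and proved the upper bound $1+\sqrt2$. Cookson, Deltl and Oh [6] proved a computer-certified lower bound of $2.1508$. The same authors [7] obtained the factor $2$ when every agent's location is a candidate, by greedily rounding a fractional solution given by Scarf's theorem [12]. Theorem 1 follows their plan. What is new there is the treatment of agents who need two stops and can trade walking at one end against walking at the other.

For arbitrary monotone preferences, Jiang, Munagala and Wang [9] showed that a core solution exists if coalition sizes are inflated by $32$. Song and Nguyen [13] improved this to $6.24$. These results apply to TrSP, but say nothing about JR or about $\alpha$ near $1$.

We also use several standard techniques: greedy selection of disjoint balls [11], region growing [8], and the threshold rounding of Charikar's densest subgraph program [4]. Letting a group buy a whole set at once resembles the Greedy Cohesive Rule of Peters, Pierczyński and Skowron [10].

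## 2 Preliminaries

### 2.1 Transit Stop Placement Model

We use the model of [2]. A set $\mathcal X$ carries two pseudometrics, $d$ for walking and $d'$ for transit. There are agents $N=[n]$, a set $\mathcal C\subseteq\mathcal X$ of $m$ candidate stops, and a budget $k$. Agent $i$ travels between endpoints $a_i$ and $b_i$. We write $\Theta$ for the $2n$ endpoints, treated as distinct even when they share a location.

The *ride* of $i$ through $(u,v)$ costs $d(a_i,u)+d'(u,v)+d(v,b_i)$. Let $\bar c_i(Y)$ be the cost of her cheapest ride with $u,v\in Y$. Minima over the empty set are infinite. Her cost is
$$c_i(Y)=\min\{d(a_i,b_i),\ \bar c_i(Y)\}.$$

Put $q=n/k$. A *proposal* is a pair $(S,T)$ with $S\subseteq N$, $\emptyset\ne T\subseteq\mathcal C$ and $|S|\ge q|T|$.

**Definition 1.** Let $\alpha,\beta\ge1$, and let $Y\subseteq\mathcal C$ with $|Y|\le k$. Then $Y$ is in the *$(\alpha,\beta)$-core* if every proposal with $|S|\ge\alpha q|T|$ has a member $i$ with $c_i(Y)\le\beta c_i(T)$. It satisfies *$\beta$-JR* if every proposal with $|T|=2$ has such a member.

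A proposal *$\beta$-blocks* $Y$ if $\beta\bar c_i(T)<\bar c_i(Y)$ for all $i\in S$. For upper bounds it suffices to exclude blocking proposals. Indeed, $\beta c_i(T)<c_i(Y)$ implies $c_i(T)<d(a_i,b_i)$, so $c_i(T)=\bar c_i(T)$ and $\beta\bar c_i(T)<\bar c_i(Y)$.

Write $\hat d=d+d'$ and $\ell_i=d'(a_i,b_i)$. For a vector $y$, write $y(U)=\sum_{c\in U}y_c$.

**Lemma 1.**

(a) If the ride of $i$ through $(u,v)\in\mathcal X^2$ costs $x$, then $\bar c_i(Y)\le x+\hat d(u,Y)+\hat d(v,Y)$. In particular, $\bar c_i(Y)\le\ell_i+\hat d(a_i,Y)+\hat d(b_i,Y)$.

(b) If transit is fast, then $\ell_i\le\bar c_i(Y)$, and $\hat d(p,Y)\le\bar c_i(Y)+\ell_i$ for $p\in\{a_i,b_i\}$.

*Proof.* Moving one stop of a ride from $u$ to $u'$ adds at most $\hat d(u,u')$ to its cost, which gives (a). For (b), let $(u,v)$ be a cheapest ride in $Y$. Then $\ell_i\le d'(a_i,u)+d'(u,v)+d'(v,b_i)\le\bar c_i(Y)$. Also,
$$\hat d(a_i,u)\le d(a_i,u)+d'(u,v)+d'(v,b_i)+\ell_i\le\bar c_i(Y)+\ell_i.$$
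The argument for $b_i$ is symmetric. ∎

### 2.2 Fair Clustering Model

A clustering instance has $n'$ datapoints and finitely many centers in a pseudometric space, and a budget $k'$. A set $P$ of at most $k'$ centers is *$\beta$-proportionally fair* ($\beta$-PF) if, for every center $c$, fewer than $n'/k'$ datapoints $i$ have $\beta d(i,c)<d(i,P)$. By the main theorem of [6], some instance has no $\beta$-PF solution for any $\beta<2.1508$.

## 3 Transit Stop Placement Meets Stable Matching

In this section we protect all coalitions of proportional size. We first prove existence with a constant factor, then give an efficient algorithm, and finish with lower bounds.

### 3.1 Approximate Core by Rounding a Stable Matching

We use the following consequence of Scarf's lemma. Distinct edges may have the same vertex set.

**Theorem A** (Aharoni and Fleiner [1]). *Let each vertex $i$ of a finite hypergraph linearly order the edges containing it by $\succeq_i$. There are edge weights $x_E\ge0$ with $\sum_{E\ni i}x_E\le1$ for all $i$, such that every edge $E$ contains a vertex $i$ with $\sum_{F\ni i,\,F\succeq_iE}x_F=1$.*

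**Theorem 1.** *If $d'\le\gamma d$ with $\gamma\in[0,1]$, then the $(1,4+3\gamma)$-core is nonempty. In particular, the $(1,4)$-core is nonempty under null transit costs.*

*Proof.* Form a hypergraph on $N$ with one edge for each proposal $(S,T)$, whose vertex set is $S$. Agent $i$ prefers edges with smaller $\bar c_i(T)$, breaking ties arbitrarily. Take $x$ from Theorem A.

Call $i$ *saturated* if her edges have total weight $1$. For such an agent, let $t_i$ be the largest $\bar c_i(T)$ among her edges of positive weight. By Theorem A, every proposal $(S,T)$ contains a saturated agent $i$ with $t_i\le\bar c_i(T)$. It therefore suffices to find $Y$ with $|Y|\le k$ and
$$\bar c_i(Y)\le(4+3\gamma)t_i\quad\text{for every saturated }i.\tag{1}$$

**The fractional placement.** Let $y_c=\sum_{(S,T):\,c\in T}x_{(S,T)}$. Then
$$y(\mathcal C)=\sum_{(S,T)}x_{(S,T)}|T|\le\frac1q\sum_{(S,T)}x_{(S,T)}|S|\le\frac nq=k.$$

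For a saturated agent $i$, fix a cheapest ride in each of her positive-weight proposals. Every fixed ride costs at most $t_i$. Let $P_{a_i}$ be the set of first stops of these rides, and $P_{b_i}$ the set of second stops. Each of her positive-weight proposals contains a stop from each set, so $y(P_{a_i})\ge1$ and $y(P_{b_i})\ge1$.

Define the *width* of an endpoint $p$ of a saturated agent by
$$w(p)=\max_{c\in P_p}d(p,c)+\min_{c\in P_p}d(p,c).$$
A fixed ride whose first stop is farthest from $a_i$ shows that
$$\max_{c\in P_{a_i}}d(a_i,c)+\min_{c\in P_{b_i}}d(b_i,c)\le t_i.$$
Adding the symmetric inequality gives
$$w(a_i)+w(b_i)\le2t_i.\tag{2}$$

**Rounding.** Scan the endpoints of saturated agents by nondecreasing width. Select $p$ if $P_p$ is disjoint from the sets of all endpoints selected earlier. In that case, add to $Y$ a stop of $P_p$ nearest to $p$. The selected sets are disjoint and each has $y$-mass at least $1$, so $|Y|\le k$.

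For every scanned $p$, some selected $p'$ (possibly $p$ itself) has $w(p')\le w(p)$ and shares a stop $u\in P_p\cap P_{p'}$. Walking from $u$ to $p'$, and then to the stop opened for $p'$, gives $d(u,Y)\le w(p')\le w(p)$.

**Costs.** Fix a saturated agent $i$. Choose $u\in P_{a_i}$ and $v\in P_{b_i}$ with $d(u,Y)\le w(a_i)$ and $d(v,Y)\le w(b_i)$. Let $(u,v')$ be one of her fixed rides. We have
$$d'(u,v)\le d'(u,v')+\gamma d(v',b_i)+\gamma d(b_i,v).$$
Hence the ride through $(u,v)$ costs at most $t_i+(1+\gamma)d(b_i,v)\le(2+\gamma)t_i$. By Lemma 1(a) and (2),
$$\bar c_i(Y)\le(2+\gamma)t_i+(1+\gamma)\bigl(w(a_i)+w(b_i)\bigr)\le(4+3\gamma)t_i.$$
This is (1). ∎

### 3.2 Approximate Core in Polynomial Time

The hypergraph above has exponentially many edges. We now replace it by linear programs, at the price of a logarithmic factor. Assume $k\le m$, since otherwise every candidate can be opened.

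Let $B(p,\rho)=\{c\in\mathcal C:d(p,c)\le\rho\}$. A *$\rho$-financing* consists of openings $y_c\ge0$ and payments $f_{pc}\ge0$, for $p\in\Theta$ and $c\in B(p,\rho)$. For all $c$ and $i$, they must satisfy
$$\sum_pf_{pc}=qy_c,\qquad z_i:=\sum_cf_{a_ic}+\sum_cf_{b_ic}\le\min\{y(B(a_i,\rho)),\ y(B(b_i,\rho))\}.$$
A candidate $c$ is *$\rho$-supported* if some $\rho$-financing has $y_c\ge1$ and $y(\mathcal C)\le k$. This is a linear feasibility problem, and a sum of financings is a financing.

**Lemma 2.** *Among the proposals that $\beta$-block $Y$, let $(S,T)$ minimize $|T|$. Fix a cheapest ride in $T$ for each member. If every walking leg of these rides is at most $\rho$, then every stop of $T$ is $\rho$-supported.*

*Proof.* For nonempty $U\subseteq T$, let $S_U$ be the members whose ride uses a stop of $U$. If $|S_U|<q|U|$, then $U\ne T$, and $(S\setminus S_U,T\setminus U)$ is a smaller blocking proposal. Hence $|S_U|\ge q|U|$ for all $U$.

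By the supply-and-demand form of Hall's theorem, each member can split at most one unit between the stops of her ride so that every stop of $T$ receives exactly $q$. With $y$ the indicator of $T$, this is a $\rho$-financing, and $y(\mathcal C)=|T|\le k$. ∎

The algorithm opens a stop near every supported candidate, one scale at a time. Put $\eta=1/(2n(2n+m))$, $L=\lceil\log_2(m^2/\eta)\rceil$ and $h=6L$. The *scales* are the distances $d(p,c)$, for $p\in\Theta$ and $c\in\mathcal C$, rounded up to integer powers of $4$. Zero is left unchanged.

> **Algorithm 1.** Start with $Y=\emptyset$ and all agents unpaid. For each scale $\rho$, in increasing order:
>
> 1. Sum one witness for each $\rho$-supported candidate, obtaining a financing with $y(\mathcal C)\le m^2$. Let $\mu(s)=y(B(s,\rho))$ for $s\in\Theta\cup\mathcal C$.
> 2. Scan these points by nonincreasing $\mu$. Select a point if it is farther than $2h\rho$ from $Y$ and from all points selected earlier in this round.
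> 3. Let $Z_\theta$ be the selected points with $\mu(s)\ge\theta$, and $A_\theta$ the unpaid agents with $z_i\ge\theta$. Choose $\theta\in(0,1]$ with $|A_\theta|\ge q|Z_\theta|$.
> 4. Open one stop of $B(s,\rho)$ for each $s\in Z_\theta$, and mark $A_\theta$ as paid.

**Lemma 3.** *Step 3 always succeeds. After round $\rho$, every $\rho$-supported candidate and every endpoint of a paid agent is within $(2h+1)\rho$ of $Y$.*

*Proof.* We use induction on the rounds. If Step 3 succeeds, the scanning order ensures that every point with $\mu\ge\theta$ ends within $(2h+1)\rho$ of $Y$. These points include the supported candidates and both endpoints of each agent in $A_\theta$. It remains to find $\theta$.

The balls $B(s,h\rho)$ around selected points are disjoint. An endpoint that pays into one of them is farther than $(h-1)\rho\ge(2h+1)\rho/4$ from $Y$. Earlier scales are at most $\rho/4$, so by induction this endpoint belongs to an unpaid agent.

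Fix a selected $s$ with $\mu(s)\ge\eta$, and put $B_j=B(s,(2j+1)\rho)$. Since $y(B_0)\ge\eta$ and $y(B_{3L})\le m^2\le2^L\eta$, some $j\in\{0,3,\dots,3L-3\}$ has $y(B_{j+3})\le2y(B_j)$. Let $M=y(B_{j+2})$. We claim that
$$y(B(c,2\rho))\le M\quad\text{for every }c\in B_{j+2}.$$
If $c\in B_{j+1}$, then $B(c,2\rho)\subseteq B_{j+2}$. Otherwise $B(c,2\rho)\subseteq B_{j+3}\setminus B_j$, which has mass at most $y(B_j)\le M$. This proves the claim.

If an endpoint $p$ of agent $i$ pays for some $c\in B_{j+2}$, then $B(p,\rho)\subseteq B(c,2\rho)$, so $z_i\le M$. Now divide the payments of every agent $i$ by $\max\{1,z_i\}$. She then pays $\min\{1,z_i\}$ in total, and the set $B_{j+2}\subseteq B(s,h\rho)$ still receives at least
$$\frac{qM}{\max\{1,M\}}\ge q\min\{1,\mu(s)\}.$$

Sum over the selected points with $\mu(s)\ge\eta$. There are at most $2n+m$ other selected points, so
$$\int_0^1|A_\theta|\,d\theta=\sum_{i\text{ unpaid}}\min\{1,z_i\}\ge q\int_0^1|Z_\theta|\,d\theta-q\eta(2n+m).$$
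Since $q\eta(2n+m)=1/(2k)$, some $\theta$ has $|A_\theta|-q|Z_\theta|\ge-1/(2k)$. This difference is an integer multiple of $1/k$, so it is nonnegative. ∎

**Theorem 2.** *If transit is fast, Algorithm 1 computes in polynomial time a solution in the $(1,\beta)$-core, where $\beta=32h+17=O(\log(n+m))$.*

*Proof.* There are at most $2nm$ scales, and Step 3 need only try the values $z_i$, $\mu(s)$ and $1$. Each round opens at most $|A_\theta|/q$ stops and each agent is marked at most once, so $|Y|\le k$.

Suppose that some proposal $\beta$-blocks $Y$, and take $(S,T)$ as in Lemma 2. Let $i\in S$ maximize $x=\bar c_i(T)$. Rounding up the longest walking leg gives a scale $\rho\le4x$. By Lemmas 2 and 3, every stop of $T$ is within $(2h+1)\rho$ of $Y$. Since $\hat d\le2d$, Lemma 1(a) gives $\bar c_i(Y)\le x+4(2h+1)\rho\le\beta x$, a contradiction. ∎

### 3.3 Fairness Lower Bounds

Aziz et al. [2] reduce clustering to JR with a loss of a factor $2$. The following two reductions lose nothing.

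**Proposition 1.** *Suppose that some clustering instance has no $\beta$-PF solution, as holds for every $\beta<2.1508$. Then:*

(a) *some TrSP instance has no $\beta$-JR solution;*

(b) *some TrSP instance with null transit costs has an empty $(1,\beta)$-core.*

*Proof.* Let $H$ exceed $\beta$ times the diameter of the clustering instance. In both parts, agents travel from the datapoints to a new point $o$, which is at walking distance $H$ from all datapoints and centers.

(a) The candidates are the centers $c$ and their twins $c^*$, each twin at walking distance $0$ from $o$. Set $d'(c,c^*)=0$, and set $d'=H$ on all other pairs of distinct points. Let $k=2k'$.

Given $Y$ with $|Y|\le k$, let $P=\{c:c,c^*\in Y\}$. Then $|P|\le k'$ and $c_i(Y)=\min\{H,d(i,P)\}$. Some center $c$ and at least $n'/k'=2q$ datapoints witness that $P$ is not $\beta$-PF. These agents and the pair $\{c,c^*\}$ violate $\beta$-JR.

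(b) Take $g=4k'(k'+1)$ copies of the clustering instance at mutual distance $H$. The candidates are $o$ and all centers. Let $k=g(k'+\frac12)$, so that $q=2n'/(2k'+1)$.

Any $Y$ with $|Y|\le k$ puts more than $k'$ stops in at most $k/(k'+1)=g-2k'$ copies. In each of $2k'$ other copies, choose a group and a center witnessing that the stops of $Y$ in that copy are not $\beta$-PF. Let $S$ be the union of the groups, and let $T$ consist of the chosen centers and $o$. Then $|S|\ge2n'=q|T|$, and every member improves by a factor of more than $\beta$. ∎

Part (a) uses nonzero transit costs, whereas the bound $1.366$ of [2] holds for null costs. We next show that our core guarantees for $\alpha$ near $1$ need an assumption on $d'$.

**Proposition 2.** *For every $\alpha<9/8$ and every $\beta\ge1$, some TrSP instance has an empty $(\alpha,\beta)$-core.*

*Proof.* Fix $M>\beta$ and $H=2M^5$. Take $g$ groups of four agents, each group indexed by $\mathbb Z_4$, and let $k=6g-3$. For large $g$ we have $3\ge4\alpha q$, so any three agents may claim four stops.

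Agent $i$ travels from a common origin $o$ to her own destination $b_i$. These locations are at mutual walking distance $H$. Each agent $j$ names a *line*, with a hub $h_j$ located at $o$ and a stop $s_{ji}$ located at every $b_i$. On line $j$, the metric $d'$ is the star metric with
$$d'(h_j,s_{ji})=\begin{cases}M^{(i-j)\bmod4}&\text{if $i$ and $j$ are in the same group,}\\ M^4&\text{otherwise.}\end{cases}$$
All other transit distances between distinct points are $H$. Thus $c_i(Y)$ is the least $d'(h_j,s_{ji})$ with both stops open, or $H$ if there is no such line.

If three agents have no open stop at their destinations, a hub and three stops of one line improve their costs by a factor of more than $\beta$. Otherwise at least $4g-2$ stops are at destinations, so at most $2g-1$ hubs are open. Some group then contains an agent $j$ such that none of the hubs of the other three members is open. Those three improve by a factor of at least $M$ using four stops of line $j+1$. ∎

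## 4 Coalitional Expanding Cost Algorithm

ECA raises a cost threshold $r$ and buys a pair of stops whenever enough agents want it. We let it buy larger sets too. At time $r$, agent $i$ is *active* if $\bar c_i(Y)>r$. A nonempty set $U\subseteq\mathcal C$ is *affordable* if at least $q|U|$ active agents have $\bar c_i(Y\cup U)\le r$.

We search for large affordable sets with a linear program. Fix $0\le\rho\le r/7$, and use the following terms.

- An endpoint $p$ is *exposed* if $\hat d(p,Y)>r-4\rho$.
- Agent $i$ is *eligible* if she is active, has an exposed endpoint, and has $\ell_i\le\rho$.
- A set $U$ *serves* an eligible agent if it intersects $\hat B(p)=\{c\in\mathcal C:\hat d(p,c)\le\rho\}$ for each of her exposed endpoints $p$.

The program $\mathrm{LP}(r,\rho)$ asks for $y,z\ge0$ with
$$y(\mathcal C)=1,\qquad\sum_{i\text{ eligible}}z_i\ge q,\qquad z_i\le y(\hat B(p))\ \text{ for each exposed endpoint $p$ of an eligible $i$.}$$

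**Lemma 4.** *If some nonempty $U$ serves at least $q|U|$ agents, then $\mathrm{LP}(r,\rho)$ is feasible. If it is feasible, an affordable set can be found in polynomial time.*

*Proof.* For the first claim, put the value $1/|U|$ on each stop of $U$ and each served agent.

For the second, scan the exposed endpoints by nonincreasing $y(\hat B(p))$. Select a ball $\hat B(p)$ if it is disjoint from those selected earlier. Let $Z_\theta$ be the selected balls of mass at least $\theta$, and $A_\theta$ the eligible agents with $z_i\ge\theta$. Over $\theta\in(0,\max_iz_i]$, the integral of $|Z_\theta|$ is at most $1$ and that of $|A_\theta|$ is at least $q$. Hence some $\theta$ in this range has $|A_\theta|\ge q|Z_\theta|$. Both sets are nonempty, and only polynomially many values of $\theta$ need to be tried.

Let $U$ contain one stop from each ball of $Z_\theta$. If $p$ is an exposed endpoint of $i\in A_\theta$, then $\hat B(p)$ intersects a ball of $Z_\theta$, so $\hat d(p,U)\le3\rho$. At least one endpoint of $i$ is exposed, so Lemma 1(a) gives
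$$\bar c_i(Y\cup U)\le\rho+3\rho+\max\{3\rho,\ r-4\rho\}=r.$$
Thus $U$ is affordable. ∎

Let $D$ be the set of all values $\ell_i$ and $\hat d(p,c)$, for $i\in N$, $p\in\Theta$ and $c\in\mathcal C$.

> **Algorithm 2 (Coalitional ECA).** Start with $Y=\emptyset$ and increase $r$ from $0$. At each time, apply these rules until neither applies:
>
> 1. If a pair of stops is affordable, add it to $Y$.
> 2. If $\mathrm{LP}(r,\rho)$ is feasible for some $\rho\in D$ with $7\rho\le r$, add the set given by Lemma 4 to $Y$.

**Theorem 3.** *For arbitrary transit costs, Coalitional ECA runs in polynomial time, opens at most $k$ stops, and satisfies $(1+\sqrt2)$-JR. If transit is fast, its output is also in the $(1+\varepsilon,\ 132+77/\varepsilon)$-core for every $\varepsilon>0$.*

Buying $U$ permanently deactivates at least $q|U|$ agents. So $|Y|\le k$, and there are at most $n$ purchases.

The rules depend on $r$ only through tests of the form $t\le r$. Here $t$ is the cost of a ride between candidates, a value $7\rho$, or a value $\hat d(p,c)+4\rho$. It therefore suffices to visit these polynomially many times.

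Let $Y_r$ be the solution after time $r$ has been processed. It is a nondecreasing, right-continuous step function of $r$, and neither rule applies to $Y_r$ at time $r$. The final $Y$ is nonempty: otherwise, for large $r$ and $\rho=\max D$, a single stop would serve all $n\ge q$ agents. The next two subsections prove the fairness claims.

### 4.1 JR Analysis

For a pair $T$ of stops, let $\pi_i(T)$ be the cost of the cheaper of the two rides using both stops. A *pair proposal* is a proposal with $|T|=2$, and its *radius* is $R=\max_{i\in S}\pi_i(T)$. We say that $Y$ *meets* it if some $j\in S$ has $\bar c_j(Y)\le R$. The next lemma isolates the argument that Aziz et al. [2] use for ECA.

**Lemma 5.** *If $|Y|\le k$ and $Y$ meets every pair proposal, then $Y$ satisfies $(1+\sqrt2)$-JR. Moreover, every member $i$ of a pair proposal of radius $R$ has $\bar c_i(Y)\le3R$.*

*Proof.* Let $j\in S$ have $\bar c_j(Y)\le R$, and let $i\in S$. After swapping the names of $a_j$ and $b_j$ if necessary, we have $d(a_i,a_j)+d(b_i,b_j)\le\pi_i(T)+\pi_j(T)$. Agent $i$ can copy the ride of $j$ in $Y$, so
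$$\bar c_i(Y)\le\pi_i(T)+\pi_j(T)+R\le3R.\tag{3}$$

Let $\beta=1+\sqrt2$, and suppose that $\beta c_i(T)<c_i(Y)$ for all $i\in S$. A ride through a single stop is never cheaper than walking, so $c_i(T)=\pi_i(T)$ on $S$. In particular, $\pi_j(T)<R/\beta$. For a member with $\pi_i(T)=R$, inequality (3) gives $c_i(Y)<(2+1/\beta)R=\beta c_i(T)$, a contradiction. ∎

If all members of a pair proposal of radius $R$ were still active after time $R$, its pair would be affordable. Hence Coalitional ECA meets every pair proposal, and Lemma 5 proves the JR claim.

### 4.2 Core Analysis

The members of a blocking coalition may have very different costs, so they need not be eligible at the same time. We therefore average over time on a logarithmic scale.

Assume that transit is fast, fix $\varepsilon>0$, and put
$$\delta=\frac{\varepsilon}{7+12\varepsilon},\qquad\kappa=\frac{1-5\delta}{1+2\delta},\qquad\beta=1+\frac{4e}{\delta}\le132+\frac{77}{\varepsilon}.$$
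Then $1/\kappa=1+\varepsilon/(1+\varepsilon)$, and therefore
$$1+\ln\kappa>\frac1{1+\varepsilon}.\tag{4}$$

Suppose that $(S,T)$ $\beta$-blocks the output $Y$. For $\tau\in T$, define
$$\sigma(\tau)=\min\{r\ge0:\hat d(\tau,Y_r)\le(1-5\delta)r\}.$$
Because $\hat d(\tau,Y_r)$ is nonincreasing in $r$,
$$\hat d(\tau,Y_r)\ge(1-5\delta)\sigma(\tau)\ \text{ for }r<\sigma(\tau),\qquad\hat d(\tau,Y_r)\le(1-5\delta)\sigma(\tau)\ \text{ for }r\ge\sigma(\tau).\tag{5}$$

For $i\in S$, fix a cheapest ride $(u_i,v_i)$ in $T$. Let $x_i$ be its cost, and let $s_i=\max\{\sigma(u_i),\sigma(v_i)\}$. By Lemma 1(a) and (5), we have $\beta x_i<\bar c_i(Y)\le x_i+2s_i$. Hence $s_i>0$ and
$$2x_i<\delta s_i/e.\tag{6}$$

For $r>0$, define
$$S_r=\{i\in S:s_i/e\le r<\kappa s_i\},\qquad U_r=\{\tau\in T:r<\sigma(\tau)\le er\}.$$

**Claim.** $|S_r|\le q|U_r|$ for every $r>0$.

*Proof.* Assume $S_r\ne\emptyset$. Let $\rho$ be the largest of the values $\ell_i$, $\hat d(a_i,u_i)$ and $\hat d(b_i,v_i)$ over $i\in S_r$. Transit is fast, so each value is at most the corresponding $2x_i$. Thus $\rho\in D$, and (6) gives $\rho\le\delta r\le r/7$. We show that, with respect to $Y_r$ and $\rho$, every $i\in S_r$ is eligible and served by $U_r$.

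By symmetry, assume $s_i=\sigma(u_i)$. Then $u_i\in U_r$, and (5) gives
$$\hat d(a_i,Y_r)\ge(1-5\delta)s_i-\delta r>(1+\delta)r.$$
So $a_i$ is exposed. By Lemma 1(b), $\bar c_i(Y_r)>(1+\delta)r-\ell_i\ge r$, so $i$ is eligible.

If $v_i\in U_r$, both endpoints of $i$ are within $\hat d$-distance $\rho$ of $U_r$. Otherwise $\sigma(v_i)\le r$, because $\sigma(v_i)\le s_i\le er$. In that case (5) gives $\hat d(b_i,Y_r)\le(1-4\delta)r\le r-4\rho$, so $b_i$ is not exposed. In both cases $U_r$ serves $i$.

Rule 2 does not apply to $Y_r$, so Lemma 4 gives $|S_r|<q|U_r|$. ∎

Integrate the claim over $r>0$ against $dr/r$. Each member of $S$ contributes $1+\ln\kappa$ to the integral of $|S_r|$. Each stop of $T$ contributes at most $1$ to the integral of $|U_r|$. By (4),
$$\frac{|S|}{1+\varepsilon}<(1+\ln\kappa)|S|\le q|T|.$$
Thus no proposal with $|S|\ge(1+\varepsilon)q|T|$ $\beta$-blocks $Y$. This completes the proof of Theorem 3. ∎

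## 5 Arbitrary Transit Costs: Combining Core and JR Approximations

By Proposition 2, arbitrary transit costs force $\alpha$ to be bounded away from $1$. A constant core guarantee is nevertheless compatible with the full JR guarantee of ECA. We use the following special case of the deterministic core theorem of [13].

**Theorem B** (Song and Nguyen [13]). *Let the agents in a finite set $P$ have strict preferences over the subsets of $\mathcal C$, always preferring supersets. For every $K>0$, there is a set $W$ with $|W|\le K$ such that each set $T$ is preferred to $W$ by at most $6.24\,|T||P|/K$ agents.*

JR may need the whole budget, so we cannot reserve a fixed share for Theorem B. Instead we spend only the shares of agents whom we first serve well enough that no unmet pair proposal can contain them.

**Theorem 4.** *For arbitrary transit costs, some solution satisfies $(1+\sqrt2)$-JR and is in the $(12.24,3)$-core.*

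*Proof.* Let $J_i$ be the least radius of a pair proposal containing $i$. Starting from $Y=P=\emptyset$, we proceed in three stages.

1. While some proposal $(S,T)$ has $S\subseteq N\setminus P$, $|S|\ge3.5q|T|$, and $\bar c_i(T)\le J_i$ for all $i\in S$, add $T$ to $Y$ and $S$ to $P$. This opens at most $\frac27|P|/q$ stops.
2. If $P\ne\emptyset$, apply Theorem B to $P$ with $K=\frac57|P|/q$, and add $W$ to $Y$. Agents rank sets by $\bar c_i$, breaking ties in favor of larger sets and then arbitrarily.
3. Scan the pair proposals by nondecreasing radius. Add $T$ whenever $(S,T)$ is not yet met.

Consider a proposal of radius $R$ bought in Stage 3. It contains no agent $i\in P$, since she would have $\bar c_i(Y)\le J_i\le R$. It also contains no member of a proposal bought earlier in Stage 3, since that member's ride cost is already at most $R$. So Stage 3 opens at most $(n-|P|)/q$ stops, and $|Y|\le k$.

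The final $Y$ meets every pair proposal. By Lemma 5, it satisfies $(1+\sqrt2)$-JR, and $\bar c_i(Y)\le3J_i$ for all $i$.

Suppose that $(S,T)$ $3$-blocks $Y$. Then $\bar c_i(T)\le J_i$ for all $i\in S$. Since Stage 1 ended, $|S\setminus P|<3.5q|T|$. Every member of $S\cap P$ prefers $T$ to $W$, so $|S\cap P|\le6.24\cdot\frac75q|T|=8.736q|T|$. Hence $|S|<12.24q|T|$. ∎

## 6 Conclusion

When riding is no slower than walking, a constant-factor core guarantee needs no relaxation of coalition size. The JR guarantee of ECA can also be kept unchanged while a constant core guarantee is added, for every transit metric.

Several questions remain. Under null costs, the best factor $\beta$ for the $(1,\beta)$-core lies between $2.1508$ and $4$. We do not know whether a constant factor at $\alpha=1$ can be achieved in polynomial time, or together with $(1+\sqrt2)$-JR. Finally, Proposition 1(a) uses nonzero transit costs, so JR under null costs might be improved without progress on clustering.

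## References

1. R. Aharoni and T. Fleiner. On a lemma of Scarf. *Journal of Combinatorial Theory, Series B*, 87(1):72–80, 2003.
2. H. Aziz, L. Gai, Y. Guo, and J. Vollen. Fair transit stop placement: A clustering perspective and beyond. arXiv:2602.06776, 2026.
3. M. Bullinger, E. Elkind, and M. Latifian. Towards fair and efficient public transportation: A bus stop model. *AAMAS*, 2025.
4. M. Charikar. Greedy approximation algorithms for finding dense components in a graph. *APPROX*, 2000.
5. X. Chen, B. Fain, L. Lyu, and K. Munagala. Proportionally fair clustering. *ICML*, 2019.
6. B. Cookson, E. Deltl, and Y. Oh. Improved lower bounds for proportionally fair clustering. arXiv:2606.07285, 2026.
7. B. Cookson, E. Deltl, and Y. Oh. Optimally selecting representative agents from a metric space. arXiv:2608.29097, 2026.
8. N. Garg, V. V. Vazirani, and M. Yannakakis. Approximate max-flow min-(multi)cut theorems and their applications. *SIAM Journal on Computing*, 25(2):235–251, 1996.
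9. Z. Jiang, K. Munagala, and K. Wang. Approximately stable committee selection. *STOC*, 2020.
10. D. Peters, G. Pierczyński, and P. Skowron. Proportional participatory budgeting with additive utilities. *NeurIPS*, 2021.
11. J. Plesník. A heuristic for the $p$-center problem in graphs. *Discrete Applied Mathematics*, 17(3):263–268, 1987.
12. H. E. Scarf. The core of an $N$ person game. *Econometrica*, 35(1):50–69, 1967.
13. H. Song and T. Nguyen. Ordinal Lindahl equilibrium for voting. arXiv:2603.04312, 2026.
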